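# A Sign Theorem for Light Scalars in the Hydrogen Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what hydrogen spectroscopy measures about a scalar field once the Rydberg constant and the proton radius are treated as unknowns. We prove that any attractive force whose strength relative to the Coulomb force decreases with distance lowers the proton radius inferred from the 1s–2s line and any line 2s–$nl$. The radial profile is otherwise arbitrary, so the result covers non-linear screening and any number of scalars. The recent 2s–6p measurement and the completed two-loop Lamb shift coefficient then give $g_eg_p<1.2\times10^{-13}$ for the product of the electron and proton couplings at a mass of 1.5 keV. For a universal coupling this means $M_m>64$ TeV. We also complete the leading potential generated by a coupling to photons, and find $\sqrt{M_mM_\gamma}\gtrsim0.97$ TeV. The exchange of universally coupled scalars lighter than 180 keV cannot make the electronic proton radius exceed the muonic one.

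## 1 Introduction

Light scalars are a common ingredient of models of dark energy and modified gravity, and they generally couple to both matter and photons. Non-linear effects such as the chameleon mechanism [1] can hide them from experiments with macroscopic sources. Atoms are much harder to screen, which makes their spectra a natural place to look.

Brax and Burrage [2] computed the level shifts caused by a scalar whose matter and photon couplings are suppressed by scales $M_m$ and $M_\gamma$. From the hydrogen 1s–2s line they obtained $M_m\gtrsim10$ TeV and $\sqrt{M_mM_\gamma}\gtrsim1$ GeV. Adding collider bounds, they concluded that the scalar hardly affects the muonic proton radius. Wong and Davis [3] found a larger photon contribution and quoted $M_m\gtrsim100$ TeV. Later work included the screening of the proton and its electromagnetic scalar charge [4–6].

These analyses compare the shift of one line with its uncertainty at a fixed Rydberg constant. That constant is itself extracted from hydrogen, and it absorbs any additional $1/r$ potential [7, 8]. Self-consistent analyses refit it [9–12], but they assume a single Yukawa potential. Once the constants are refitted, the signal is a difference of level shifts and has no evident sign. A second scalar, or a non-linear distortion of the profile, might therefore cancel it. Superpositions of Yukawa forces have been studied in [13], but a non-linear profile need not be of that form.

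In this article we show that the signal has a definite sign, for every upper level and every profile in which the scalar charge decreases outwards. The closest result known to us is the level-ordering theorem of Baumgartner, Grosse and Martin [14], in which the Laplacian of a potential fixes the order of levels with the same principal quantum number. Here three different principal quantum numbers must be compared. We apply the result to the 2s–6p measurement [15], using the new two-loop calculation [16].

In section 2 we describe the scalar force and complete its photon-induced part. In section 3 we derive the observable shift, prove the sign theorem, and deduce the consequences for the proton radius and the couplings. We then compare with other constraints, some of which remain stronger for a strictly universal coupling. We conclude in section 4.

## 2 Scalar Forces Inside an Atom

We use the normalisation of [2],

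$$
\mathcal L\supset-\frac12(\partial\phi)^2-V_{\rm eff}(\phi)-\sum_i g_i\,\delta\phi\,\bar\psi_i\psi_i+\frac{\delta\phi}{M_\gamma}(\mathbf E^2-\mathbf B^2),
\tag{1}
$$

where $\delta\phi=\phi-\phi_0$ is measured from the ambient minimum. The $g_i$ will denote the physical scalar charges. A universal coupling means $g_i=m_i/M_m$.

Let $W(r)$ be the extra potential energy of the electron, with $W(\infty)=0$. We describe it by the running charge

$$
Q(r)=r^2W'(r),
\tag{2}
$$

so that $Q/\alpha$ is the ratio of the new attraction to the Coulomb attraction. This function is non-increasing in the three cases of interest.

First, a free scalar of mass $m_\phi$ gives

$$
W=-\alpha\epsilon\,\frac{e^{-m_\phi r}}{r},\qquad dQ=-\alpha\epsilon\,m_\phi^2\,r e^{-m_\phi r}dr,\qquad \epsilon=\frac{g_eg_p}{4\pi\alpha}.
\tag{3}
$$

Thus $dQ\le0$ for any sum or continuum of scalars with $g_eg_p\ge0$.

Second, consider a self-interacting scalar with $g_e,g_p>0$, and treat the electron as a test particle. Suppose that $\delta\phi\,V_{\rm eff}'\ge0$ over the field values reached, as for a chameleon. Outside the nucleus $\nabla^2\phi=V'_{\rm eff}$. The nucleus makes $\delta\phi$ negative, and the maximum principle prevents it from changing sign further out. Hence $Q'=g_er^2V_{\rm eff}'\le0$, without any linearisation.

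The third case is the photon coupling, which we consider for a range much longer than the atom. The scalar is sourced by $J=\sum_ig_i\delta^{(3)}(\mathbf x-\mathbf x_i)-\mathbf E^2/M_\gamma$, and the static energy is $-\frac12\iint J(\mathbf x)J(\mathbf y)/4\pi|\mathbf x-\mathbf y|$. For two particles with electric charges $Z_ie$, the part linear in $1/M_\gamma$ is

$$
W_\gamma=\frac{\alpha}{16\pi^2M_\gamma}\sum_ig_i\int\frac{d^3x}{r_i}\Big|\sum_jZ_j\nabla\frac1{r_j}\Big|^2,\qquad r_i=|\mathbf x-\mathbf x_i|.
\tag{4}
$$

Away from the particles, $r_1^{-1}\nabla r_1^{-1}=\frac12\nabla r_1^{-2}$ and $|\nabla r_2^{-1}|^2=\frac12\nabla^2r_2^{-2}$. Integrating by parts at separation $r$ gives

$$
\int\frac{d^3x}{r_1}\,\nabla\frac1{r_1}\cdot\nabla\frac1{r_2}=\frac{2\pi}{r^2},\qquad
\int\frac{d^3x}{r_1}\Big|\nabla\frac1{r_2}\Big|^2=-\frac{2\pi}{r^2}+\frac{\rm const}{r}.
\tag{5}
$$

The last term is the contribution of a particle's Coulomb self-energy to its scalar charge [17, 5], and is already contained in the physical $g_i$. The remaining integrals do not depend on $r$. Therefore

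$$
W_\gamma=\frac{\alpha}{8\pi M_\gamma r^2}\left[g_1(2Z_1Z_2-Z_2^2)+g_2(2Z_1Z_2-Z_1^2)\right].
\tag{6}
$$

Terms of this form are familiar from the two-body problem in Einstein–Maxwell–dilaton theory [18]. For hydrogen,

$$
W_\gamma=-\frac{\lambda}{r^2},\qquad\lambda=\frac{3\alpha(g_p+g_e)}{8\pi M_\gamma}.
\tag{7}
$$

Of the factor $3g_p+3g_e$, reference [2] contains $g_e$ and reference [3] contains $2g_p+g_e$. For a universal coupling the full result is 5500 times the former and 1.5 times the latter. Its running charge $2\lambda/r$ is decreasing when $M_mM_\gamma>0$, the sign considered in [2]. We neglect shorter range terms of order $1/M_\gamma^2$.

## 3 Observable Energy Shifts

We work to first order in $W$, with non-relativistic wave functions and the reduced Bohr radius $a$, where $1/a=3.727$ keV. For $n\ge3$, the leading Rydberg term cancels in

$$
D_{nl}=(E_{nl}-E_{2s})-c\,(E_{2s}-E_{1s}),\qquad c=\frac{n^2-4}{3n^2}.
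\tag{8}
$$

The finite size of the proton raises an s level by $2\alpha r_p^2/3a^3n^3$. Its contribution to $D_{nl}$ is

$$
\frac{2\alpha b}{3a^3}\,r_p^2,\qquad b=b_0+\frac{\delta_{l0}}{n^3},\qquad b_0=\frac{7c-1}{8}=\frac{n^2-7}{6n^2}.
\tag{9}
$$

This is how a pair of hydrogen lines determines $r_p$. For $n\ge3$ we have $b_0\ge1/27$ and $c-b_0\ge4/27$, so $b\le2b_0$ and $b\le c$.

To find the effect of the scalar we decompose its potential into shells,

$$
W(r)=-\frac{Q(\infty)}r+\int_0^\infty\Big(\frac1r-\frac1s\Big)_+dQ(s),
\tag{10}
$$

where $y_+=\max(y,0)$. Differentiation confirms that this agrees with (2). The integrand equals $1/r-1/s+(1-s/r)_+/s$. Constants and multiples of $1/r$ drop out of $D_{nl}$, because $\langle1/r\rangle=1/n^2a$. We are left with

$$
\delta D_{nl}=\int_0^\infty\frac{H(s)}{s}\,dQ(s),\qquad H=G_{nl}-(1+c)G_{2s}+c\,G_{1s},
\tag{11}
$$

where $G_{nl}(s)=\langle(1-s/r)_+\rangle_{nl}$. The inferred squared radius is therefore shifted by

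$$
\delta r^2_{nl}=\frac1\alpha\int_0^\infty k_{nl}(s)\,dQ(s),\qquad k_{nl}(s)=\frac{3a^3H(s)}{2bs}.
\tag{12}
$$

Notice that only $dQ$ appears. Hydrogen measures the change of the scalar charge across the atom, and at this order it is blind to a constant charge.

### 3.1 The Sign of the Shift

Our main result is that, for every $n\ge3$, every $l$ and every $s>0$,

$$
k_{nl}(s)\ \ge\ \tfrac12\,s^2e^{-3s/a}.
\tag{13}
$$

For $l\ge1$ the factor $\frac12$ can be omitted. **Every non-increasing, non-constant $Q$ thus lowers the inferred proton radius.**

To prove (13) we set $a=1$ and write $P_{nl}=u_{nl}^2$ for the radial probability density. From its definition, $G_{nl}(0)=1$, $G'_{nl}(0)=-1/n^2$ and $G_{nl}''=P_{nl}/s$. Each $G_{nl}$ is therefore convex, and

$$
G_{nl}\ge1-\frac{s}{n^2},\qquad G_{1s}=(1+s)e^{-2s},\qquad G_{2s}=\Big(1+\frac{3s}4+\frac{s^2}4+\frac{s^3}8\Big)e^{-s}.
\tag{14}
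$$

*The region $s\le2$.* By (14) we have $H\ge h$, where

$$
h=1-\frac s{n^2}-(1+c)G_{2s}+cG_{1s},\qquad h''=se^{-2s}\Big[4c-\frac{1+c}8(2-s)^2e^s\Big].
\tag{15}
$$

The value of $c$ gives $h(0)=h'(0)=0$. On $[0,2]$ the function $(2-s)^2e^s$ decreases from 4 to 0, so $h''\ge4b_0se^{-2s}$. Integrating twice yields $h\ge\frac23b_0s^3e^{-2s}$. Hence $k_{nl}\ge(b_0/b)s^2e^{-2s}$, which implies (13).

For $s\ge2$ it is enough to show that

$$
G_{nl}(s)\ge(1+c)\,G_{2s}(s).
\tag{16}
$$

Indeed, this gives $H\ge c(1+s)e^{-2s}$. Since $b\le c$ and $e^s\ge s^2$, we then have $k_{nl}\ge\frac32e^{-2s}\ge\frac32s^2e^{-3s}$. Note that $1+c<4/3$, and define $s_n=n^2-\frac14$.

*The region $2\le s\le s_n$.* The function $f=1-s/n^2-(1+c)G_{2s}$ is concave. At the left endpoint,

$$
f(2)=1-6e^{-2}-\frac{2-6e^{-2}}{n^2}>0.05 .
$$

For the right endpoint, $(s+\frac14)G_{2s}(s)$ is $e^{-s}$ times a quartic with positive coefficients, so it decreases for $s>4$. At $s_3=8.75$ it equals $0.158<3/16$. It follows that for all $n\ge3$

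$$
\tfrac43G_{2s}(s_n)<\frac1{4n^2}=1-\frac{s_n}{n^2}\le G_{nl}(s_n).
\tag{17}
$$

Thus $f(s_n)>0$. By concavity $f$ is positive on the whole interval, and (16) follows there.

*The region $s>s_n$, for $n=3,4$.* The outermost nodes of the 3s, 3p, 4s, 4p and 4d states lie at $r=7.10$, 6, 15.52, 14.47 and 12, while 3d and 4f have none. All lie below the corresponding $s_n$, so we may take $u_{nl}$ and $u_{2s}$ positive for $r\ge s_n$. There the radial equation gives

$$
(u_{nl}'u_{2s}-u_{nl}u_{2s}')'=\Big[\frac1{n^2}-\frac14+\frac{l(l+1)}{r^2}\Big]u_{nl}u_{2s}<0 .
\tag{18}
$$

The Wronskian vanishes at infinity, so it is positive and $P_{nl}/P_{2s}$ increases. Together with (17), this shows that $F=P_{nl}-\frac43P_{2s}$ is positive beyond some $r_1\ge s_n$ and negative between $s_n$ and $r_1$. The weight $w(r)=(r-s)_+/(r-s_n)$ is non-negative and non-decreasing. Therefore

$$
G_{nl}(s)-\tfrac43G_{2s}(s)=\int_{s_n}^\infty w\Big(1-\frac{s_n}r\Big)F\,dr\ \ge\ w(r_1)\left[G_{nl}(s_n)-\tfrac43G_{2s}(s_n)\right]\ge0 .
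\tag{19}
$$

*The region $s>s_n$, for $n\ge5$.* Here nodes can lie beyond $s_n$, so we bound the far tail directly. With $\rho=2r/n$ and $N=n-l-1$,

$$
P_{nl}=\frac{\rho^{2n}e^{-\rho}}{n^2N!\,(n+l)!}\prod_{j=1}^N\Big(1-\frac{\rho_j}\rho\Big)^2,
\tag{20}
$$

where the $\rho_j$ are the zeros of the Laguerre polynomial $L_N^{2l+1}$. Their sum is $N(n+l)<n^2$. Each is below $4n$, because a bound state has no node in the forbidden region $r\ge2n^2$.

On $0\le y\le4/5$, concavity of the logarithm gives $1-y\ge5^{-5y/4}$. For $\rho\ge5n$ the product in (20) is thus at least $5^{-n/2}$. The arithmetic–geometric mean inequality gives $N!(n+l)!\le(2n-1)!\le n^{2n-1}$. Hence

$$
P_{nl}(r)\ge\frac{5^{3n/2}}{n}\,e^{-2r/n}\qquad\text{for }r\ge\tfrac52n^2 .
\tag{21}
$$

Let $r_0=\max(2s,\frac52n^2)$, so that $1-s/r\ge\frac12$ beyond $r_0$. For $n\ge5$ we have $5n\le\frac45n^2+5$, and so $2r_0/n\le\frac45s+5.2$. Then

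$$
G_{nl}(s)\ge\tfrac14\,5^{3n/2}e^{-2r_0/n}>240\,e^{-4s/5}.
\tag{22}
$$

On the other hand $G_{2s}\le\frac17s^3e^{-s}$ for $s\ge24$, and $s^3e^{-s/5}\le(15/e)^3$. These give $\frac43G_{2s}<33\,e^{-4s/5}$. This establishes (16) in the last region and completes the proof of (13).

Since the kernel is positive, a charge that grows outwards, as in Vainshtein screening, gives the opposite sign.

### 3.2 Muonic Hydrogen and the Proton Radius

The Lamb shift is simpler. Using $G_{2s}-G_{2p}=(s/a)^3e^{-s/a}/12$, we recover (12) with the kernel $s^2e^{-s/a}$. Its sign is the first-order case of the ordering theorem [14].

In muonic hydrogen the Bohr radius is $a_\mu=a/185.9$. For the direct matter coupling, the muon feels the potential $\eta W$ with $\eta=g_\mu/g_e$. The electronic and muonic radii therefore differ by

$$
r_{nl}^2-r_\mu^2=\frac1\alpha\int_0^\infty\left[k_{nl}(s)-\eta\,s^2e^{-s/a_\mu}\right]dQ(s).
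\tag{23}
$$

By (13), the bracket is positive for all $s$ if $\eta\le\frac12$, or if $\eta\le1$ and $l\ge1$. For a universal coupling, $\eta=206.8$, it is positive whenever

$$
s>s_*=\frac{a\ln2\eta}{182.9}=1.74\ {\rm pm}.
\tag{24}
$$

For a Yukawa force we insert (3) and (13) into (23). With $x=m_\phi a$,

$$
r_{nl}^2-r_\mu^2\le-6\epsilon a^2x^2\left[\frac1{2(x+3)^4}-\frac\eta{(x+185.9)^4}\right].
\tag{25}
$$

For $\epsilon>0$ and $\eta\le206.8$ this is negative when $0<x<49$, which includes all masses below 180 keV.

The photon term behaves in the same way when $M_mM_\gamma>0$. By (13) it lowers $r_{nl}^2$ by at least $\lambda a/3\alpha$. It lowers $r_\mu^2$ by only $2\lambda_\mu a_\mu/\alpha$, where $\lambda_\mu=1.11\lambda$ follows from (7) with $g_e\to g_\mu$.

The discrepancy reported in 2010 [19] had the electronic radius larger than the muonic one. All the contributions just described have the opposite sign, and so does any sum of them. This excludes them as an explanation without the collider input used in [2]. The argument does not extend to MeV masses, where the muonic shift can dominate [20].

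### 3.3 Bounds from the 2s–6p Transition

Maisenbacher et al. [15] compared their measured 2s–6p frequency with a prediction based on the 1s–2s line and the muonic radius. The difference, measured minus predicted, was $0.00(53)$ kHz. With the completed two-loop coefficient of Czarnecki and Puchalski it becomes [16, Table IV]

$$
\Delta=+0.41(52)\ {\rm kHz}.
\tag{26}
$$

The error includes those of the experiment, of QED and of the muonic radius.

For this line $c=8/27$ and $b=29/216$, so the scalar contributes

$$
\Delta=210\ {\rm kHz\,fm^{-2}}\times(r_{6p}^2-r_\mu^2).
\tag{27}
$$

We can check the sign and normalisation. The contact term of [16] lowers the 1s level by 3.08 kHz, and multiplying by $b$ reproduces the 0.41 kHz decrease of the predicted frequency found there.

Our theorem requires $\Delta\le0$. A Gaussian likelihood with a flat prior on this half-line gives

$$
-\Delta<0.79\ {\rm kHz}\qquad(95\%).
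\tag{28}
$$

All limits below are at this level. For a signal of the opposite sign, the same prescription gives $\Delta<1.33$ kHz.

We begin with an arbitrary non-increasing $Q$. We assume either that $\eta\le1$, or that $\eta\le206.8$ and the region $s<s_*$ contributes negligibly to (23). No part of the integral can then cancel another, so each part is bounded separately.

By (15), $h''$ changes sign exactly once. Since $(sh'-h)'=sh''$, the function $h/s$ has a single maximum. For $n=6$ and $a=1$ it equals 0.0856 at $s=2$ and 0.0925 at $s=8$, so it exceeds 0.085 in between. Using $\alpha/a=6.576\times10^{12}$ kHz in (11), we find

$$
\frac{Q(2a)-Q(8a)}{\alpha}<1.5\times10^{-12}.
\tag{29}
$$

This bound does not depend on the form of the scalar potential or on the number of fields.

For Yukawa forces we need the standard matrix elements $Y=a\langle e^{-m_\phi r}/r\rangle$. With $z=9x^2$ they are

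$$
Y_{1s}=\frac4{(2+x)^2},\qquad Y_{2s}=\frac{1+2x^2}{4(1+x)^4},\qquad Y_{6p}=\frac{1+28z+126z^2+140z^3+35z^4}{36(1+3x)^{12}}.
\tag{30}
$$

Each scalar contributes $\Delta=-(\alpha/a)\,\epsilon K(x)$, where

$$
K=Y_{6p}-\frac{35}{27}Y_{2s}+\frac8{27}Y_{1s}-\frac{29}{54}\frac{\eta\,x^2}{(x+185.9)^4}.
\tag{31}
$$

Consider any collection of scalars lighter than 180 keV, each with $g_eg_p\ge0$ and $\eta\le206.8$. Equation (28) gives

$$
\sum_j\,(g_eg_p)_j\,K(x_j)<1.1\times10^{-14}.
\tag{32}
$$

By (25) every term is non-negative, so each scalar obeys the limits in Table 1 regardless of the others.

| $m_\phi$ (keV) | $K$ | upper limit on $g_eg_p$ | lower limit on $M_m$ (TeV) |
|---|---|---|---|
| 0.05 | 0.00309 | $3.6\times10^{-12}$ | 11 |
| 0.1 | 0.00960 | $1.2\times10^{-12}$ | 20 |
| 0.3 | 0.0394 | $2.8\times10^{-13}$ | 41 |
| 1.5 | 0.0963 | $1.2\times10^{-13}$ | 64 |
| 10 | 0.0270 | $4.1\times10^{-13}$ | 34 |
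| 30 | 0.00542 | $2.1\times10^{-12}$ | 15 |
| 100 | 0.00061 | $1.9\times10^{-11}$ | 5.1 |

*Table 1. Limits from (32) for $\eta=206.8$. Those on $g_eg_p$ also hold for any smaller $\eta$. The last column uses $g_eg_p=m_em_p/M_m^2$.*

We turn to the photon coupling, for $m_\phi a\ll1$. The values of $a^2\langle r^{-2}\rangle$ in the 1s, 2s and 6p states are $2$, $1/4$ and $1/324$. Hence

$$
\Delta=-\frac{22}{81}\frac\lambda{a^2}=-7.9\times10^5\ {\rm kHz}\times(g_p+g_e)\frac{\rm GeV}{M_\gamma}.
\tag{33}
$$

For a universal coupling, the shift of the muonic radius changes this by only 0.4%. When $M_mM_\gamma>0$ the term (33) has the same sign as the Yukawa term, so the two cannot cancel, and

$$
\frac{g_p+g_e}{M_\gamma}<1.0\times10^{-6}\ {\rm GeV}^{-1},\qquad\sqrt{M_mM_\gamma}\gtrsim0.97\ {\rm TeV}.
\tag{34}
$$

For $M_mM_\gamma<0$ and a negligible Yukawa contribution, the limit is $\sqrt{|M_mM_\gamma|}\gtrsim0.75$ TeV.

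### 3.4 Comparison with Other Constraints

Near 1.5 keV our limit on $g_eg_p$ is forty times stronger than that quoted in [2]. The limit (34) raises the hydrogen bound of [2] on $\sqrt{M_mM_\gamma}$ by three orders of magnitude.

Some hydrogen limits in [3–6] are numerically stronger than ours, but they hold the Rydberg constant fixed. Their matter term is a pure $1/r$ potential, for which (11) vanishes, and the same is true of [2]. To see such a term one needs outside input, such as an independent value of $\alpha$ [7] or a second isotope [11]. Their $1/r^2$ term is observable, and (34) is its self-consistent limit.

The proper comparison is with the self-consistent fits [9–12]. Our result extends them from one Yukawa force to arbitrary monotone profiles and to many scalars. It also rests on better input:

- The fits [9–11] predate the 2s–6p measurement. The most precise electronic radius then available came from the 1s–3s line [21], with an uncertainty of 0.72 kHz. The analogue of (31) for that line is $K=0.050$ at 1.5 keV, so its standard error on $g_eg_p$ is 2.6 times ours.
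- All of [9–12] predate the two-loop result [16], which tightens (28) from 1.04 to 0.79 kHz.

We have not compared Table 1 point by point with their exclusion curves. At the lowest masses, Rydberg states and isotope shifts can be more sensitive than the line used here.

For a strictly universal coupling, hydrogen does not give the best laboratory limit on $M_m$. Spectroscopy of HD$^+$ [22] reaches $M_m$ of order $10^6$ GeV, and neutron scattering [23] goes further. We do not improve on these. They test the force between nucleons and do not constrain the coupling to electrons. Stellar cooling bounds are also stronger, unless the scalar is screened in dense matter.

## 4 Conclusions

Once the Rydberg constant is eliminated, hydrogen responds only to the variation of the scalar charge with distance. We have proved that the response kernel is positive for the 1s–2s line combined with any line 2s–$nl$. A scalar mass, chameleon screening and an attractive photon-induced force all lower the inferred proton radius. Under the conditions of section 3.2 they lower it more than in muonic hydrogen, so a single measurement bounds all of them together.

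Present data limit the fall in the relative strength of such a force between two and eight Bohr radii to $1.5\times10^{-12}$. They give $g_eg_p<1.2\times10^{-13}$ at 1.5 keV and, for a long range scalar, $\sqrt{M_mM_\gamma}\gtrsim0.97$ TeV. Since (13) holds for every $n\ge3$ and every $l$, future measurements of other hydrogen lines can be used in the same way.
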